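\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bd}{\mathbf d}
\newcommand{\MJ}{M_{\rm J}}
\newcommand{\MR}{M_{\rm R}}

\begin{document}
\title{Slepian-Wolf Coding to the Third and Fourth Order:\\ Singular Sources and the Optimality of Random Binning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Effros, and Kostina determined the Slepian-Wolf rate region of a nonsingular source to within $O(1/n)$. This paper strengthens their theorem in two directions. First, the third-order region is found for any number of encoders, assuming only that the information densities have positive variances and finite third moments. An example shows that positive variance cannot be dropped. Second, on the part of the boundary where one source is available to the decoder, a new converse shows that random binning is optimal to within $o(1/n)$ for two classes of sources. These include every binary source whose posterior takes infinitely many values, as well as finite-alphabet sources such as the erasure source. In the nonlattice case the fourth-order term is explicit: withholding the side information from the encoder costs exactly Euler's constant, $0.577\ldots$ nats per block. For every dependent finite-alphabet source of full support the cost is bounded away from zero, so the hypothesis testing converse is not tight. The exact cost for the doubly symmetric binary source remains open.
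\end{abstract}

\begin{IEEEkeywords}
Slepian-Wolf, side information, finite blocklength, random binning, meta-converse, singular sources.
\end{IEEEkeywords}

\section{Introduction}
Two problems of almost-lossless compression are considered here, both for stationary, memoryless sources at blocklength $n$ and fixed error probability $\epsilon\in(0,1)$:
\begin{enumerate}
\item \emph{Multiple access}: $K$ sources are compressed separately and reconstructed jointly.
\item \emph{Side information}: A source $X$ is compressed, and a correlated source $Y$ is known to the decoder. This is the two-encoder problem at rates where $Y$ can be conveyed on its own.
\end{enumerate}

The first-order rate region is due to Slepian and Wolf \cite{sw}, and the second-order region to Tan and Kosut \cite{tk} and Nomura and Han \cite{nh}. Chen, Effros, and Kostina \cite[Th.~20]{cek} show that each rate constraint has third-order term $-\frac{\log n}{2n}$, with remainder $O(1/n)$. Their work leaves two questions open. The first concerns singular sources, for which they locate the third-order term only in $[-\frac{\log n}{2n},0]$. The second concerns the remainder, in which their numerical results display a gap between separate and joint encoding.

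For multiple access, Theorem~\ref{thm-third} settles the first question: the logarithmic term is absent from exactly the singular constraints. The theorem also removes a moment assumption and extends to random access. Theorem~\ref{thm-zero} shows that, if a varentropy vanishes, the information densities no longer determine the region to third order.

Our main results concern the second question, in the side information setting. Let $M^*$ be the optimal code size, $H$ and $V$ the mean and variance of the conditional information, and $z=Q^{-1}(\epsilon)$. For two classes of sources, Theorem~\ref{thm-opt} shows that no code improves on random binning by more than $o(1)$ in $\log M^*$. For the nonlattice sources in these classes, Theorem~\ref{thm-const} then gives
\begin{equation}\label{eq-main}
\log M^*=nH+\sqrt{nV}\,z-\frac12\log(2\pi e\,nV_c)+\frac{\mu_3-3V_c}{6V}(z^2-1)+\gamma+o(1).
\end{equation}
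Here $\gamma$ is Euler's constant, and $V_c$ and $\mu_3$ are moments defined in Section~\ref{sec-si}. The same formula without $\gamma$ holds when the encoder also sees $Y$. Theorem~\ref{thm-gap} proves a positive, but unidentified, gap for a much wider class of sources. We do not determine the fourth-order term for all sources, nor on the sum-rate boundary.

The fourth-order converse does not use hypothesis testing. It treats the posterior probabilities of the sequences in a bin as particles that move when a few side information symbols are changed. Looking backward along these moves shows that the leading particles are not negatively correlated. Looking forward then shows that a bin is at least as likely as a Poisson process to contain no good candidate. This approach is inspired by the work of Ruzmaikina and Aizenman \cite{ra} and Arguin and Aizenman \cite{aa} on stationary competing particle systems, and by Talagrand's positivity principle for spin glasses \cite{tal}. No theorem from those works is used.

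Section~\ref{sec-not} fixes notation. Sections~\ref{sec-masc} and~\ref{sec-si} treat the two settings, each giving definitions, background, non-asymptotic bounds, and asymptotics in that order. Section~\ref{sec-conv} proves the fourth-order converses, and Section~\ref{sec-end} concludes. Auxiliary proofs appear in the appendices.

\section{Notation}\label{sec-not}
Logarithms are natural, and $\imath(x|y)=-\log P_{X|Y}(x|y)$. The standard Gaussian density, distribution function, and tail are $\phi$, $\Phi$, and $Q$. For a Gaussian vector $\mathbf Z\sim\mathcal N(\mathbf 0,\mathsf V)$, where $\mathsf V$ may be singular, put
\[
\Phi(\mathsf V;\mathbf s)=\PP[\mathbf Z\le\mathbf s],\qquad
\mathscr Q_{\rm inv}(\mathsf V,\epsilon)=\{\mathbf s:\Phi(\mathsf V;\mathbf s)\ge1-\epsilon\}.
\]
The positive constants $c$ and $C$ may change from line to line and do not depend on $n$.

The following form of the Kolmogorov-Rogozin inequality \cite[Ch.~III]{petrov} is obtained by summing its bound over unit intervals.

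\begin{lem}\label{lem-kr}
Let $Z_0,\ldots,Z_r$ be independent, with $Z_1,\ldots,Z_r$ identically distributed and nonconstant. Then
$\sup_s\EE\, e^{-|Z_0+\cdots+Z_r-s|}\le C/\sqrt r$, where $C$ depends only on the law of $Z_1$.
\end{lem}

\section{Multiple Access Source Coding}\label{sec-masc}
\subsection{Definitions}
Let $(X_1,\ldots,X_K)$ have countable alphabets. Encoder $k$ maps $n$ samples of $X_k$ to one of $M_k$ messages, and one decoder reconstructs all $K$ blocks. The region $\mathscr R^*(n,\epsilon)$ consists of the vectors $\mathbf R$ for which some code with $M_k\le e^{nR_k}$ for all $k$ has error probability at most $\epsilon$.

For nonempty $\cT\subseteq\{1,\ldots,K\}$, let $\imath_\cT=\imath(X_\cT|X_{\cT^c})$, let $I_\cT$ be its sum over the block, and let $M_\cT=\prod_{k\in\cT}M_k$. The vector $(\imath_\cT)_\cT$ has mean $\overline{\mathbf H}$ and covariance $\mathsf V$. Put $\overline{\mathbf R}=(\sum_{k\in\cT}R_k)_\cT$.

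\begin{defn}
Constraint $\cT$ is \emph{singular} if $\imath_\cT$ is almost surely a function of $X_{\cT^c}$. Set $\sigma_\cT=0$ in this case and $\sigma_\cT=1$ otherwise, and write $\boldsymbol\sigma=(\sigma_\cT)_\cT$.
\end{defn}

Thus $\cT$ is singular when every conditional law of $X_\cT$ given $X_{\cT^c}$ is uniform on its support. For example, $\{1\}$ is singular when $X_1$ is a uniform bit and $X_2$ is an erased copy of it. Throughout this section we assume that
\begin{equation}\label{eq-hyp}
\operatorname{Var}[\imath_\cT]>0\quad\text{and}\quad\EE[\imath_\cT^3]<\infty\quad\text{for every }\cT.
\end{equation}

\subsection{Background}
In addition to \eqref{eq-hyp}, \cite[Th.~20]{cek} assumes that all constraints are nonsingular and that certain conditional third moments are square integrable. For symmetric channels, Altu\u g and Wagner \cite{aw} show that singularity removes the logarithmic term. The singular case of the converse below adapts their idea, and the achievability proof follows the random coding union argument of \cite{cek,ppv}.

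\subsection{Non-Asymptotic Bounds}
Define $\tau_\cT=\log M_\cT+\frac{\sigma_\cT}2\log n$ and $\mathcal A=\{I_\cT\le\tau_\cT\text{ for all }\cT\}$.

\begin{lem}\label{lem-masc}
There is a constant $C$, depending only on the source, with the following properties.
\begin{enumerate}
\item Every code satisfies $\PP[\text{correct decoding},\,\mathcal A^c]\le C/\sqrt n$.
\item For independent uniform binning and maximum likelihood decoding, the ensemble average of $\PP[\text{error},\,\mathcal A]$ is at most $C/\sqrt n$.
\end{enumerate}
\end{lem}
\begin{proof}
1) For each value of the block $\bx_{\cT^c}$, at most $M_\cT$ blocks $\bx_\cT$ are decoded correctly. If $\sigma_\cT=1$, this gives $\PP[\text{correct},I_\cT>\tau_\cT]\le M_\cT e^{-\tau_\cT}=1/\sqrt n$. If $\sigma_\cT=0$, all possible $\bx_\cT$ have the same conditional probability $e^{-I_\cT}$, so
\[
\PP[\text{correct},I_\cT>\tau_\cT]\le\EE\big[e^{\tau_\cT-I_\cT}1\{I_\cT>\tau_\cT\}\big]\le C/\sqrt n
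\]
by Lemma~\ref{lem-kr}. Sum over $\cT$.

2) Let $N_\cT$ count the blocks $\bx_\cT$ whose conditional probability given the true $\bx_{\cT^c}$ is at least $e^{-I_\cT}$. Given the source blocks, the probability of an error in exactly the sources in $\cT$ is at most $N_\cT/M_\cT$. Always $N_\cT\le e^{I_\cT}$.

If $\sigma_\cT=1$, fix a value $y_0$ of $X_{\cT^c}$ given which $\imath_\cT$ is nonconstant. Except with exponentially small probability, $y_0$ occurs at least $cn$ times. In that case Lemma~\ref{lem-kr} shows that, for every $s$, the number of blocks with conditional probability at least $e^{-s}$ is
\[
\EE\big[e^{I_\cT}1\{I_\cT\le s\}\,\big|\,\bx_{\cT^c}\big]\le Ce^s/\sqrt n .
\]
For either value of $\sigma_\cT$ we thus have $N_\cT/M_\cT\le Ce^{I_\cT-\tau_\cT}$ outside the exceptional event. A second use of Lemma~\ref{lem-kr} gives $\EE[e^{I_\cT-\tau_\cT}1\{I_\cT\le\tau_\cT\}]\le C/\sqrt n$.
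\end{proof}

\subsection{Asymptotics: The Third-Order Region}
For real $\beta$, define
\[
\mathscr R_n(\beta)=\Big\{\mathbf R:\ \overline{\mathbf R}\in\overline{\mathbf H}+\frac{\mathscr Q_{\rm inv}(\mathsf V,\epsilon)}{\sqrt n}-\frac{\log n}{2n}\boldsymbol\sigma+\frac\beta n\mathbf 1\Big\}.
\]

\begin{thm}[Third-order region]\label{thm-third}
Under \eqref{eq-hyp}, there is a constant $C$ such that
$\mathscr R_n(C)\subseteq\mathscr R^*(n,\epsilon)\subseteq\mathscr R_n(-C)$ for all large $n$.
\end{thm}
\begin{proof}
Put $\mathbf s=(\boldsymbol\tau-n\overline{\mathbf H})/\sqrt n$. The multivariate Berry-Esseen theorem \cite{bentkus}, in the form of \cite[Lemma~12]{cek}, gives $|\PP[\mathcal A]-\Phi(\mathsf V;\mathbf s)|\le C/\sqrt n$. By Lemma~\ref{lem-masc}, the optimal success probability is therefore $\Phi(\mathsf V;\mathbf s)+O(1/\sqrt n)$, uniformly in the code sizes.

Write $\mathbf Z=\mathsf B\mathbf G$ with $\mathbf G$ standard Gaussian, and let $\varsigma^2$ be the largest diagonal entry of $\mathsf V$. The $(h/\varsigma)$-neighborhood of $\{\mathbf g:\mathsf B\mathbf g\le\mathbf s\}$ lies in $\{\mathbf g:\mathsf B\mathbf g\le\mathbf s+h\mathbf 1\}$. The Gaussian isoperimetric inequality \cite[Ch.~1]{lt} yields
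\[
\Phi^{-1}\big(\Phi(\mathsf V;\mathbf s+h\mathbf 1)\big)\ge\Phi^{-1}\big(\Phi(\mathsf V;\mathbf s)\big)+h/\varsigma,\qquad h\ge0.
\]
Hence an $O(1/\sqrt n)$ change in the probability level $1-\epsilon$ is compensated, uniformly in $\mathbf s$, by an $O(1/n)$ change in $\overline{\mathbf R}$ along $\mathbf 1$. This proves both inclusions. For the inner one take $M_k=\lfloor e^{nR_k}\rfloor$. The rates in $\mathscr R_n(C)$ are positive for large $n$, so rounding changes each $\tau_\cT$ by at most $K\log2$.
\end{proof}

\begin{remark}[Random access]
In the random access code of \cite{cek}, each encoder produces one string, and the decoder reads prefixes whose length depends on the set of active encoders. Suppose \eqref{eq-hyp} holds for every active set. Then one deterministic code attains the inner bounds of Theorem~\ref{thm-third} for all active sets at once. Indeed, prefixes of uniformly random strings form a random binning. By Markov's inequality, for each active set, $\PP[\text{error},\mathcal A]$ exceeds $2^KC/\sqrt n$ with probability at most $2^{-K}$, and there are fewer than $2^K$ active sets. The outer bounds apply to each active set separately. This extends \cite[Th.~24]{cek} to singular sources.
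\end{remark}

The variance assumption in \eqref{eq-hyp} cannot be removed by changing the formula.

\begin{thm}[Zero varentropy]\label{thm-zero}
There are two finite-alphabet sources with $K=2$ and the same law of $(\imath_\cT)_\cT$, and rate pairs $\mathbf R_n$, with the following property. For all large $n$, the region $\mathscr R^*(n,\epsilon)$ of the first source contains $\mathbf R_n$, while that of the second does not contain $\mathbf R_n+\frac{\log n}{4n}\mathbf 1$.
\end{thm}
\begin{proof}
Appendix~\ref{app-zero}.
\end{proof}

\section{Source Coding with Side Information}\label{sec-si}
\subsection{Definitions}
From now on $X$ has a finite alphabet $\mathcal X$, and $Y$ has a countable alphabet all of whose elements, called \emph{outputs}, have positive probability. The \emph{posteriors} are $p_y=P_{X|Y=y}$, and $p_\by(\bx)=\prod_jp_{y_j}(x_j)$. The encoder sees $\mathbf X$, and the decoder sees the message and $\bY$. Let $M^*$ be the least number of messages that achieves error probability at most $\epsilon$.

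Let $H$, $V$, and $\mu_3$ be the mean, variance, and signed third central moment of $\imath(X|Y)$, and let $I$ be its sum over the block. Put $V_c=\EE\operatorname{Var}[\imath(X|Y)\,|\,Y]$. We assume $V>0$. The source is singular if $V_c=0$. Set $r_n=1$ for a singular source and $r_n=\sqrt n$ otherwise.

\begin{defn}
The source is \emph{nonlattice} if no set $h\mathbb Z$, $h>0$, contains all the numbers $\log p_y(x)-\log p_y(x')$ with $p_y(x)p_y(x')>0$.
\end{defn}

\begin{defn}
For real $M\ge1$, an \emph{$M$-bin} is a random set $\cB\subseteq\mathcal X^n$, independent of $\bY$, with $\PP[\bx\in\cB]=1/M$ for every $\bx$. Its \emph{value} is $S(\cB)=M\,\EE\max_{\bx\in\cB}p_\bY(\bx)$, where $\max\emptyset=0$.
\end{defn}

For an encoder with $M$ messages, the preimage of a uniformly chosen message is an $M$-bin. Its value is the success probability of maximum likelihood decoding.

\subsection{Background}
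Without side information, Strassen \cite{strassen} found the constant term for nonlattice sources by analyzing the optimal code. With side information at both ends the optimal code is again explicit, and Gavalakis and Kontoyiannis \cite{gk} give its third-order expansion. With side information only at the decoder, the strongest earlier converse is the linear programming bound of Jose and Kulkarni \cite{jk}, which is equivalent to the hypothesis testing converse of \cite{cek}.

In channel coding, the bounds of Moulin \cite{moulin} and of Yavas, Kostina, and Effros \cite{yke} leave a gap in the constant term. A geometric counterpart of our question asks whether random partial coverings of a sphere are asymptotically optimal; see Hoehner and Kur \cite{hk}. Mulgund \cite{mulgund} proves a sharp comparison for Gaussian maxima, which identifies optimal Gaussian codes when the number of channel uses is unrestricted.

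\subsection{Non-Asymptotic Bounds}
Define the \emph{weight} of a sequence, the normalized count of heavy sequences, and the \emph{list} at level $w$ by
\[
W_\bx=r_nM\,p_\bY(\bx),\qquad
\rho_\bY(w)=\frac1M\#\{\bx\in\mathcal X^n:W_\bx>w\},\qquad
\cL(w)=\{\bx\in\cB:W_\bx>w\}.
\]
Then $\EE[|\cL(w)|\,|\,\bY]=\rho_\bY(w)$ and $\int_0^\infty\rho_\bY(w)\,dw=r_n$. Moreover,
\begin{equation}\label{eq-S}
S(\cB)=\frac1{r_n}\int_0^\infty\PP[\cL(w)\ne\emptyset]\,dw .
\end{equation}
Put
\[
G(M)=\frac1{r_n}\EE\int_0^\infty\min\{1,\rho_\bY(w)\}\,dw,\qquad
F(M)=\frac1{r_n}\EE\int_0^\infty\big(1-e^{-\rho_\bY(w)}\big)\,dw .
\]
The union bound in \eqref{eq-S} gives $S(\cB)\le G(M)$. For integer $M$, $G(M)$ is the expected mass of the $M$ most likely sequences given $\bY$. It is therefore the optimal success probability when the encoder also sees $\bY$. The bound of \cite{jk} with an unconstrained second encoder equals $1-G(M)$.

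Under independent uniform binning, the list is empty with conditional probability $(1-1/M)^{M\rho_\bY(w)}\le e^{-\rho_\bY(w)}$. Hence some encoder has success probability at least $F(M)$. Define the joint and random coding sizes by $G(\MJ)=F(\MR)=1-\epsilon$. Then
\begin{equation}\label{eq-sand}
\MJ\le M^*\le\lceil\MR\rceil .
\end{equation}

Call a sequence $M=M_n$ \emph{central} if $\log(r_nM)=nH+\sqrt{nV}z+O(1)$.

\begin{lem}\label{lem-FG}
The sequences $\MJ$ and $\MR$ are central. Along any central sequence, for large $n$, the one-sided derivatives of $F$ and $G$ with respect to $\log M$ lie between $c/\sqrt n$ and $C/\sqrt n$.
\end{lem}
\begin{proof}
Appendix~\ref{app-FG}.
\end{proof}

\subsection{Asymptotics: The Fourth-Order Term}
We consider two conditions on the posteriors.
\begin{enumerate}
\item[(A)] For every $\delta>0$ there are outputs $a,b$ with $p_a\ne p_b$ and $e^{-\delta}p_a\le p_b\le e^\delta p_a$.
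\item[(B)] $\mathcal X=\{0,1\}$, $\inf_yp_y(1)=0$, and $p_y(1)$ takes at least two distinct positive values.
\end{enumerate}
Every binary source with infinitely many distinct posteriors satisfies (A) or (B), possibly after exchanging $0$ and $1$, because the values $p_y(1)$ have an accumulation point in $[0,1]$. Condition (B) also covers finite alphabets. Examples are the erasure source, with $p_y(1)\in\{0,\frac12,1\}$, and the nonlattice source with $p_y(1)\in\{0,\frac14,\frac13\}$.

\begin{thm}[Optimality of random binning]\label{thm-opt}
Under (A) or (B), every sequence of $M$-bins satisfies $S(\cB)\le F(M)+o(1/\sqrt n)$. Consequently,
\[
\log M^*=\log\MR+o(1).
\]
\end{thm}

\begin{thm}[The constant term]\label{thm-const}
For a nonlattice source,
\begin{align}
\log\MJ&=nH+\sqrt{nV}\,z-\frac12\log(2\pi e\,nV_c)+\frac{\mu_3-3V_c}{6V}(z^2-1)+o(1),\label{eq-MJ}\\
\log\MR&=\log\MJ+\gamma+o(1).\label{eq-MR}
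\end{align}
In particular, \eqref{eq-main} holds under (A), and under (B) when the source is nonlattice.
\end{thm}

\begin{thm}[A positive gap]\label{thm-gap}
Suppose that two distinct posteriors have the same support. Then every sequence of $M$-bins with $M$ central satisfies $S(\cB)\le G(M)-c/\sqrt n$ for large $n$. Consequently, $\liminf_n(\log M^*-\log\MJ)>0$.
\end{thm}

Theorems~\ref{thm-opt} and~\ref{thm-gap} are proved in Section~\ref{sec-conv}, and Theorem~\ref{thm-const} in Appendix~\ref{app-const}. Some hypothesis is needed in the first and the last: if $X$ and $Y$ are independent, then $M^*=\lceil\MJ\rceil$. For $V_c=V$, \eqref{eq-MJ} has the form of Strassen's expansion.

These results locate the corresponding face of the two-encoder region.

\begin{cor}
Suppose that $-\log P_Y(Y)$ has finite variance, and fix $R_2>H(Y)$. Under (A) or (B), the least $R_1$ with $(R_1,R_2)\in\mathscr R^*(n,\epsilon)$ for the source $(X,Y)$ is $\frac1n\log\MR+o(1/n)$. For a nonlattice source, $nR_1$ equals the right side of \eqref{eq-main}.
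\end{cor}
\begin{proof}
Revealing $\bY$ to the decoder shows that $nR_1\ge\log M^*$. Conversely, Chebyshev's inequality shows that $\bY$ can be sent at rate $R_2$ with error probability $O(1/n)$. By Lemma~\ref{lem-FG}, increasing $\log\MR$ by $o(1)$ compensates for this error.
\end{proof}

\begin{remark}[Channel coding]
Let $Y$ be the output of a binary erasure or binary symmetric channel with uniform input $X$. A uniformly random translate of a channel code $\mathcal C$ is an $M$-bin with $M=2^n/|\mathcal C|$, and its value is the code's average success probability. An i.i.d.\ codebook of that size attains at least $F(M)$. For the erasure channel, Theorem~\ref{thm-opt} thus shows that i.i.d.\ codebooks attain the maximal $\log|\mathcal C|$ to within $o(1)$. For the binary symmetric channel with crossover probability in $(0,\frac12)$, $G$ is the sphere-packing form of the meta-converse \cite{ppv}. Theorem~\ref{thm-gap} shows that it overestimates the maximal $\log|\mathcal C|$ by at least a positive constant.
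\end{remark}

\section{The Fourth-Order Converse}\label{sec-conv}
\subsection{Lists and Moves}
Fix arbitrary sequences of numbers $M\ge1$ and of $M$-bins. The \emph{type} of $\by$ is its vector $t=(t(y))_y$ of counts, and $T$ denotes the type of $\bY$. Under $\PP_t$, the block $\bY$ is uniform on type class $t$ and independent of $\cB$. Since $\rho_\by$ depends only on the type, we also write $\rho_t$.

Call a sequence $t=t_n$ \emph{regular} if $t(y)/n\to P_Y(y)$ for every $y$. Changing a bounded number of symbols preserves regularity. Let $\cU_n$ be the set of types with $\sup_y|t(y)/n-P_Y(y)|\le n^{-1/8}$. Chebyshev's inequality, summed over $y$, gives $\PP[T\notin\cU_n]\le n^{-3/4}$. A limit that holds along every regular sequence holds uniformly on $\cU_n$.

There is a constant $C_0\ge1$, depending only on the source, such that along every regular sequence, for large $n$,
\begin{equation}\label{eq-rho}
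\rho_t(w)\le C_0/w\qquad\text{for all }w>0.
\end{equation}
To see this, let $W=r_nMe^{-I}$ be the weight of the true source block. Then
\begin{equation}\label{eq-rhoW}
\rho_\bY(w)=r_n\,\EE\big[W^{-1}1\{W>w\}\,\big|\,\bY\big]\le\frac{r_n}w\,\EE\big[e^{-|\log W-\log w|}\,\big|\,\bY\big].
\end{equation}
This suffices for a singular source. Otherwise, apply Lemma~\ref{lem-kr} to the positions of one fixed output whose posterior is not uniform on its support. Integrating \eqref{eq-rho} gives, for $0<u<U$,
\begin{equation}\label{eq-mom}
\EE_t\sum_{\bx\in\cB}W_\bx1\{u<W_\bx\le U\}\le C_0\Big(1+\log\frac Uu\Big),\qquad
\EE_t\sum_{\bx\in\cB}W_\bx^2\,1\{W_\bx\le u\}\le2C_0u .
\end{equation}

Let $a,b$ be outputs with $p_b\ne p_a$ and $p_b\ll p_a$. On the support of $p_a$, put $\ell=p_b/p_a$ and $D=\max\ell>1$. If $Z\sim p_a$, then $\EE\ell(Z)=1$ and $\EE\log\ell(Z)<0$. Let $\mathcal I=\{j:Y_j=a\}$, and let $\langle\cdot\rangle$ denote the average over $j\in\mathcal I$.

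To make $m$ \emph{moves} $a\to b$, choose distinct positions $j_1,\ldots,j_m$ uniformly from $\mathcal I$ and change the output there to $b$. By symmetry, the moves carry $\PP_t$ exactly to $\PP_{t+m\bd}$, where $\bd$ has entry $1$ at $b$, entry $-1$ at $a$, and zeros elsewhere. Zero weights remain zero, and a positive weight becomes
\begin{equation}\label{eq-move}
W'_\bx=W_\bx\prod_{i=1}^m\ell(x_{j_i})\le D^mW_\bx .
\end{equation}
Write $\widehat\PP$ for the law of the variables \eqref{eq-move}, given $(\bY,\cB)$, when the $j_i$ are instead drawn independently from $\mathcal I$. For fixed $m$ and regular $t$, this changes probabilities by only $O(1/n)$.

\begin{lem}[Typicality and positivity]\label{lem-pos}
Fix $a,b$ as above, $w,\eta>0$, and exponents $s_1,\ldots,s_k\ge1$. Along every regular sequence, the following hold with $\PP_t$-probability tending to one.
\begin{enumerate}
\item The empirical law of each $\bx\in\cL(w)$ on $\mathcal I$ is within $\eta$ of $p_a$ in total variation.
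\item All $\bx^1,\ldots,\bx^k\in\cL(w)$ satisfy $\big\langle\prod_{i=1}^k\ell(x^i_j)^{s_i}\big\rangle\ge1-\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
1) Given $\bY$, the expected number of violating sequences in $\cL(w)$ is at most $r_n/w$ times the $p_\bY$-probability of a violation. That probability is exponentially small by Hoeffding's inequality.

2) Fix $m$, and produce $\PP_t$ by making $m$ moves from $\PP_{t-m\bd}$. Consider a tuple that violates the claim after the moves. Before the moves, its members lie in $\cL_0=\cL(wD^{-m})$. For large $n$, its average before the moves is less than $1-\eta/2$, because $\mathcal I$ has changed in only $m$ positions.

By \eqref{eq-rho} and \eqref{eq-mom}, outside an event of probability $O(1/m)$, all initial weights in the bin are at most $m$ and $\sum_{\bx\in\cL_0}W_\bx\le m^2$. Then $\sum_{\bx\in\cL_0}W_\bx^{s_i}\le m^{s_i+1}$. Put $s=\sum_is_i$. For a tuple whose initial average is less than $1-\eta/2$, Markov's inequality gives
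\[
\widehat\PP\big[W'_{\bx^i}>w\text{ for all }i\big]\le w^{-s}(1-\eta/2)^m\prod_iW_{\bx^i}^{s_i}.
\]
Summing over tuples, the limit superior in $n$ of the failure probability is at most $O(1/m)+w^{-s}m^{s+k}(1-\eta/2)^m$. Now let $m\to\infty$.
\end{proof}

\subsection{Optimality of Random Binning}
\begin{prop}[Poisson bound]\label{prop-void}
Assume (A) or (B). For every $w>0$ and every regular sequence,
\[
\PP_t[\cL(w)=\emptyset]\ge e^{-\rho_t(w)}-o(1).
\]
\end{prop}
\begin{proof}
Fix $\theta\in(0,\frac12)$. Below we choose a move $a\to b$ and an integer $m$, neither depending on $n$. Start from $\PP_{t-m\bd}$ and make $m$ moves. Let $\pi_\bx=\widehat\PP[W'_\bx>w]$ for $\bx\in\cB$. Only members of $\cL_0=\cL(wD^{-m})$ have $\pi_\bx>0$, and $\EE|\cL_0|$ is bounded. Therefore
\begin{equation}\label{eq-mean}
\EE\sum_{\bx\in\cB}\pi_\bx=\rho_t(w)+o(1).
\end{equation}
We claim that, outside an event of probability $3\theta+o(1)$,
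\begin{equation}\label{eq-claim}
\max_\bx\pi_\bx\le\theta,\qquad
\widehat\PP[W'_\bx\le w\text{ for all }\bx\in\cB]\ge\prod_{\bx\in\cB}(1-\pi_\bx)-2\theta .
\end{equation}
Since $1-\pi\ge e^{-\pi/(1-\theta)}$ for $0\le\pi\le\theta$, the claim, \eqref{eq-mean}, and Jensen's inequality give
\[
\PP_t[\cL(w)=\emptyset]\ge e^{-\rho_t(w)/(1-\theta)}-5\theta-o(1)\ge e^{-\rho_t(w)}-6\theta-o(1).
\]
As $\theta$ is arbitrary, it remains to prove the claim. Put $U=C_0/\theta$. By \eqref{eq-rho}, all initial weights in the bin are at most $U$, except with probability $\theta$. We assume this below.

\emph{Case (B).} Choose $a,b$ with $0<p_a(1)<p_b(1)$, so that $\ell$ is increasing on $\{0,1\}$. Let $Z_1,Z_2,\ldots$ be i.i.d.\ with law $p_a$. By the law of large numbers, we can choose $m$ with $\PP[U\prod_{i\le m}\ell(Z_i)>w]\le\theta/2$. Next choose $N_0\ge1$ so that $|\cL_0|\le N_0$ except with probability $\theta$. Put $\eta=\theta/((N_0+2)m)$.

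We apply Lemma~\ref{lem-pos} to a second move, in the opposite direction. By (B), there is an output $b'$ with $p_{b'}(1)\le\eta\,p_a(1)$. The ratio $\ell'=p_{b'}/p_a$ satisfies $\ell'(0)\le1/p_a(0)$ and $\ell'(1)\le\eta$. Hence, for $\mathcal K\subseteq\cL_0$,
\[
\prod_{\bx\in\mathcal K}\ell'(x_j)\le p_a(0)^{-|\mathcal K|}\big(1\{x_j=0\text{ for all }\bx\in\mathcal K\}+\eta\big).
\]
Part 2 of the lemma, for the move $a\to b'$ and tuple lengths up to $N_0$, shows that with probability tending to one,
\begin{equation}\label{eq-orth}
\big\langle1\{x_j=0\text{ for all }\bx\in\mathcal K\}\big\rangle\ge p_a(0)^{|\mathcal K|}-2\eta\qquad\text{for all }\mathcal K\subseteq\cL_0 .
\end{equation}

Let $g_\bx:\{0,1\}\to[0,1]$ be nonincreasing functions. Write
$g_\bx(x_j)=g_\bx(1)+(g_\bx(0)-g_\bx(1))1\{x_j=0\}$ and expand the product over $\bx\in\cL_0$. The coefficients are nonnegative and sum to at most one, so \eqref{eq-orth} gives
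\begin{equation}\label{eq-prod}
\Big\langle\prod_{\bx\in\cL_0}g_\bx(x_j)\Big\rangle\ge\prod_{\bx\in\cL_0}\EE g_\bx(Z_1)-2\eta .
\end{equation}
The indicator $1\{W'_\bx\le w\}$ is nonincreasing in each $x_{j_i}$. For $i=1,\ldots,m$ in turn, replace the vector $(x_{j_i})_{\bx\in\cL_0}$ by a vector of independent symbols with law $p_a$. At each step, apply \eqref{eq-prod} conditionally on the other $m-1$ vectors. This yields
\[
\widehat\PP[W'_\bx\le w\text{ for all }\bx]\ge\prod_{\bx\in\cL_0}(1-\pi^0_\bx)-2m\eta,\qquad
\pi_\bx^0=\PP\Big[W_\bx\prod_{i\le m}\ell(Z_i)>w\,\Big|\,\bY\Big]\le\frac\theta2 .
\]
By part 1 of Lemma~\ref{lem-pos}, $|\pi_\bx-\pi^0_\bx|\le m\eta$ for all $\bx\in\cL_0$, with probability tending to one. This proves \eqref{eq-claim}.

\emph{Case (A).} Choose $v$ so large that $\PP[Ue^\Gamma>w]\le\theta/2$ for $\Gamma\sim\mathcal N(-v/2,v)$. Choose $u>0$ with $2C_0ue^{2v+2}/w^2\le\theta^2$. Choose $N_0$ so that $|\cL(u)|\le N_0$ except with probability $\theta$. By \eqref{eq-rho}, these choices can be made independently of the move.

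Now take $a,b$ from (A), with a small $\delta$ to be specified. Put $\xi=\log\ell$, $\kappa=\EE\xi(Z)^2\in(0,\delta^2]$, and $m=\lceil v/\kappa\rceil$. We have $\ell-1=\xi+\xi^2/2+O(\delta\xi^2)$ and $\EE\ell(Z)=1$. Apply Lemma~\ref{lem-pos} with $\eta=\delta\kappa$, $k=2$, and $s_1=s_2=1$. With probability tending to one, all $\bx,\bx'\in\cL_0\cup\cL(u)$ satisfy
\begin{equation}\label{eq-small}
\begin{aligned}
\langle\xi(x_j)\rangle&=-\tfrac\kappa2+O(\delta\kappa),&\qquad\langle\xi(x_j)^2\rangle&=\kappa+O(\delta\kappa),\\
\langle\ell(x_j)^2\rangle&\le1+2\kappa,&\qquad\langle\xi(x_j)\xi(x'_j)\rangle&\ge-O(\delta\kappa),
\end{aligned}
\end{equation}
with absolute implied constants. For the last bound, the lemma gives $\langle(\ell(x_j)-1)(\ell(x'_j)-1)\rangle\ge-O(\eta)$, and the product inside this average equals $(1+O(\delta))\xi(x_j)\xi(x'_j)$.

First consider the sequences of weight at most $u$. Markov's inequality and \eqref{eq-small} give
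$\pi_\bx\le(W_\bx/w)^2(1+2\kappa)^m\le e^{2v+2}W_\bx^2/w^2$.
By \eqref{eq-mom} and the choice of $u$, these $\pi_\bx$ sum to at most $\theta$, except with probability $\theta$.

Next consider $\cL(u)$, and put $\Sigma_\bx=\sum_{i\le m}\xi(x_{j_i})$. If $\delta$ is small enough in terms of $v$, $N_0$, and $\theta$, then \eqref{eq-small} implies, for all thresholds $h_\bx$,
\begin{equation}\label{eq-slep}
\widehat\PP[\Sigma_\bx\le h_\bx\ \forall\,\bx\in\cL(u)]\ge\prod_{\bx\in\cL(u)}\widehat\PP[\Sigma_\bx\le h_\bx]-\theta,\qquad
\big|\widehat\PP[\Sigma_\bx\le h_\bx]-\PP[\Gamma\le h_\bx]\big|\le\frac\theta2 .
\end{equation}
Otherwise there would be counterexamples with $\delta\to0$, a fixed list size, and convergent covariance matrices. The summands are bounded by $\delta$, so Lindeberg's theorem makes $(\Sigma_\bx)$ converge in law to a Gaussian vector. By \eqref{eq-small}, this vector has marginals $\mathcal N(-v/2,v)$ and nonnegative covariances. The distribution functions converge uniformly, since the limiting marginals are continuous. Slepian's inequality \cite{slepian} says that the distribution function of a Gaussian vector with nonnegative covariances is at least the product of its marginal distribution functions. This contradicts the failure of \eqref{eq-slep}.

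Take $h_\bx=\log(w/W_\bx)$ in \eqref{eq-slep}. Together with the bound for the weights below $u$, this proves \eqref{eq-claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-opt}]
Let
\[
\Delta_t(w)=e^{-\rho_t(w)}-\PP_t[\cL(w)=\emptyset],\qquad
\psi(\rho)=\min\{1,\rho\}-1+e^{-\rho}\le\min\{1,\rho^2\}.
\]
The union bound gives $\Delta_t(w)\le\psi(\rho_t(w))$. Proposition~\ref{prop-void} gives $\sup_{t\in\cU_n}\max\{\Delta_t(w),0\}\to0$ for each $w$. By \eqref{eq-S},
\begin{equation}\label{eq-diff}
S(\cB)-F(M)\le n^{-3/4}+\frac1{r_n}\EE\Big[1\{T\in\cU_n\}\int_0^\infty\Delta_T(w)\,dw\Big].
\end{equation}
For a nonsingular source, the integrand is at most $\min\{1,C_0^2/w^2\}$. Dominated convergence shows that the right side is at most $o(1/\sqrt n)$.

For a singular source, all positive weights equal $W$, which is a function of $T$. The integral in \eqref{eq-diff} equals $W\Delta_T(w)$ for any $w<W$, and it is at most $W\psi(1/W)\le e^{-|\log W|}$. By Lemma~\ref{lem-kr}, each unit interval contains $\log W$ with probability at most $C/\sqrt n$. Thus the event $|\log W|>L$ contributes at most $Ce^{-L}/\sqrt n$. For fixed $L$, its complement contributes at most $o(1/\sqrt n)$, as we see by taking $w=e^{-L-1}$. Letting $L\to\infty$ proves the first assertion.

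An optimal code now gives $F(M^*)\ge F(\MR)-o(1/\sqrt n)$. The second assertion follows from \eqref{eq-sand} and Lemma~\ref{lem-FG}.
\end{proof}

\subsection{A Positive Gap for General Sources}
\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Let $p_a\ne p_b$ have the same support. Then the source is nonsingular, and $\xi=\log\ell$ is finite. We have $\sqrt n\,(G(M)-S(\cB))=\EE\Lambda(T)$, where
\[
\Lambda(t)=\int_0^\infty\big(\min\{1,\rho_t(w)\}-\PP_t[\cL(w)\ne\emptyset]\big)\,dw
\]
has a nonnegative integrand. We show that moves force either two heavy sequences or none, and that both events make $\Lambda$ positive.

\emph{Step 1: two sources of loss.} Since $M$ is central, the Berry-Esseen theorem gives a $w_0\in(0,1)$ with $\PP[w_0<W\le1]\ge3/\sqrt n$ for large $n$. By \eqref{eq-rhoW}, $\EE\rho_T(w_0)\ge3$. Types outside $\cU_n$ contribute $o(1)$ to this mean, so \eqref{eq-rho} gives
\begin{equation}\label{eq-w0}
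\PP[\rho_T(w_0)\ge1]\ge w_0/C_0 .
\end{equation}
For regular $t$, integration over $[C_0,2C_0]$ and over $[w_0/2,w_0]$ gives, respectively,
\begin{equation}\label{eq-loss}
\Lambda(t)\ge C_0\,\PP_t[|\cL(2C_0)|\ge2],\qquad
\Lambda(t)\ge\frac{w_0}2\,\PP_t[\cL(w_0/2)=\emptyset]\ \text{ if }\rho_t(w_0)\ge1 .
\end{equation}

\emph{Step 2: lowering one sequence.} Choose a symbol $\alpha$ with $\ell(\alpha)<1$, and $m_1$ with $4C_0\ell(\alpha)^{m_1}\le w_0/2$. Put $u=D^{-m_1}w_0/2$. Suppose that $\PP_t[|\cL(u)|\le1]\ge\frac12$. With probability at least $\frac14-o(1)$, the list $\cL(u)$ is then either empty or consists of one sequence of weight at most $4C_0$ having the symbol $\alpha$ on a fraction at least $p_a(\alpha)/2$ of $\mathcal I$. Here we used \eqref{eq-rho} and Lemma~\ref{lem-pos}. If all $m_1$ moves land on such positions, every weight ends at or below $w_0/2$. Thus $\PP_{t+m_1\bd}[\cL(w_0/2)=\emptyset]\ge c$.

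\emph{Step 3: raising two sequences.} Let $\mathscr N$ be the compact set of laws $\nu$ of pairs $(Z,Z')$ with both marginals $p_a$ and
\[
\EE_\nu\, e^{s\xi(Z)+s'\xi(Z')}\ge1\qquad\text{for all }s,s'\ge1 .
\]
For $\nu\in\mathscr N$, the convex hull of the possible values of $(\xi(Z),\xi(Z'))$ meets the open positive quadrant. If it did not, separation would give a nonzero pair $s,s'\ge0$ with $s\xi(Z)+s'\xi(Z')\le0$ almost surely. Both $s$ and $s'$ would be positive, because $\xi$ takes a positive value, so we could scale them to be at least one. Since $\EE\xi(Z)<0$, the displayed expectation would then be less than one.

Hence some finite sequence of pairs in the support of $\nu$ makes both sums of $\xi$ exceed $\log(2C_0/u)>0$. This sequence has probability bounded away from zero under all laws near $\nu$. Take a finite subcover of $\mathscr N$ and a common multiple $m_2$ of the lengths. We obtain a neighborhood of $\mathscr N$ on which $m_2$ independent pairs make both sums exceed $\log(2C_0/u)$ with probability at least $c$.

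By compactness, finitely many of the conditions in Lemma~\ref{lem-pos} force the joint empirical law of any two members of $\cL(u)$ on $\mathcal I$ into this neighborhood. Therefore, if $\PP_t[|\cL(u)|\ge2]\ge\frac12$, then $\PP_{t+m_2\bd}[|\cL(2C_0)|\ge2]\ge c$.

\emph{Step 4: averaging.} Steps 2 and 3 and \eqref{eq-loss} give a constant $c_1>0$ such that, for large $n$,
\[
\max\{\Lambda(t+m_1\bd),\Lambda(t+m_2\bd)\}\ge c_1
\quad\text{whenever }t\in\cU_n\text{ and }\rho_{t+m_1\bd}(w_0)\ge1 .
\]
Given all other counts, $T(b)$ is binomial with a variance that tends to infinity in probability. For fixed $m$, the laws of $T+m\bd$ and $T$ are thus at total variation distance $o(1)$. Together with \eqref{eq-w0}, this gives $2\PP[\Lambda(T)\ge c_1]\ge w_0/C_0-o(1)$. Hence $\EE\Lambda(T)\ge c$.

Finally, $M^*$ is central by \eqref{eq-sand}, so $G(M^*)\ge G(\MJ)+c/\sqrt n$. Lemma~\ref{lem-FG} completes the proof.
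\end{proof}

\section{Concluding Remarks}\label{sec-end}
The third-order Slepian-Wolf region is now known for all sources whose information densities have positive variances and finite third moments. On the side information face, random binning is optimal through the fourth order under (A) or (B). For nonlattice sources in these classes, the whole gap of $\gamma$ nats between random binning and the hypothesis testing converse is due to the converse.

We conjecture that Theorem~\ref{thm-opt} holds for every dependent finite-alphabet source of full support. We have not proved this; in that generality we obtain only Theorem~\ref{thm-gap}. Lemma~\ref{lem-pos} applies to all such sources. To turn it into the product bound \eqref{eq-claim}, however, we used either very small moves or a nearly decisive output in the opposite direction, and the doubly symmetric binary source has neither. The fourth-order terms on the sum-rate boundary and at the corner points also remain open.

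\appendices
\section{Proof of Theorem~\ref{thm-zero}}\label{app-zero}
In both sources $X_2=(U,Z)$, where $Z$ is a nonuniform, nonconstant bit independent of $(X_1,U)$. In the first source, $U$ is uniform on $\mathbb Z_6$ and $X_1-U$ is an independent uniform element of $\{0,1\}$. In the second, $X_1=(B,A)$ and $U=(B,A')$. Here $B$ is a uniform bit, and $(A,A')$ is an independent uniform pair of distinct elements of $\mathbb Z_3$. In both cases, writing $\imath(Z)=-\log P_Z(Z)$,
\[
(\imath_{\{1\}},\imath_{\{2\}},\imath_{\{1,2\}})=\big(\log2,\ \log2+\imath(Z),\ \log12+\imath(Z)\big).
\]
Let $M_Z$ be the optimal point-to-point code size for $Z^n$ at error probability $\epsilon$. Let $\mathbf R_n$ be the rates of the code sizes $(2^n,6^nM_Z)$. They are achievable for the first source: encoder 1 sends the parities of its symbols, and encoder 2 sends $U^n$ and a description of $Z^n$.

For the second source, suppose $M_1\le n^{1/4}2^n$ and $M_2\le n^{1/4}6^nM_Z$. We first bound the least error probability $\delta_n$ in recovering $X_1^n$ from its message and $U^n$. Condition on $B^n$, and let $m=\lceil\log(2n^{1/4})/\log(3/2)\rceil$. Let $N_i$ count the ternary words with message $i$ that differ from $A'^n$ in every position. Let $N'_i$ count those that differ from it in each of the last $n-m$ positions. Then $\sum_iN'_i=(3/2)^m2^n\ge2M_1$.

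Any two ternary symbols are both different from some third symbol. So, given the last $n-m$ positions of $A'^n$, any two words counted by $N'_i$ are both counted by $N_i$ with probability at least $3^{-m}$. Pairing one such word with each of the others gives $\EE(N_i-1)_+\ge3^{-m}\EE(N'_i-1)_+$. Hence
\[
\delta_n\ge 2^{-n}\,3^{-m}\cdot\tfrac12(3/2)^m2^n=2^{-m-1}\ge c\,n^{-0.43}.
\]

Let $I_Z$ be the sum of $\imath(Z)$ over the block, and put $\tau=\log(nM_Z)$. Theorem~\ref{thm-third} with $K=1$ and the Berry-Esseen theorem give $\PP[I_Z\le\tau]=1-\epsilon+O(\log n/\sqrt n)$. At most $M_1M_2$ source pairs are decoded correctly, and $Z^n$ is independent of $(X_1^n,U^n)$. The success probability is therefore at most
\[
(1-\delta_n)\PP[I_Z\le\tau]+M_1M_2\,12^{-n}e^{-\tau}\le1-\epsilon-c\,n^{-0.43}+O(\log n/\sqrt n).
\]
This is less than $1-\epsilon$ for large $n$. \qed

\section{Proof of Lemma~\ref{lem-FG}}\label{app-FG}
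We use \eqref{eq-rho}, \eqref{eq-rhoW}, and the function $\psi$ from Section~\ref{sec-conv}, none of which depends on this lemma. By definition,
\begin{equation}\label{eq-GF}
r_n(G-F)=\EE\int_0^\infty\psi(\rho_\bY(w))\,dw .
\end{equation}
Also $\int_1^\infty\rho_\bY(w)\,dw=r_n\PP[W>1|\bY]-\rho_\bY(1)$, so
\begin{equation}\label{eq-G}
r_n\big(G-\PP[W>1]\big)=\EE\Big[-\rho_\bY(1)+\int_0^1\min\{1,\rho_\bY(w)\}\,dw-\int_1^\infty(\rho_\bY(w)-1)_+\,dw\Big].
\end{equation}
For a nonsingular source, types outside $\cU_n$ contribute $O(n^{-1/4})$ to the right sides of \eqref{eq-GF} and \eqref{eq-G}. The remaining contributions are bounded, by \eqref{eq-rho}. For a singular source, $G=\EE\min\{1,W\}$ and $G-F=\EE[W\psi(1/W)]$, and Lemma~\ref{lem-kr} applies. In both cases, uniformly in $M$, each of $F$ and $G$ equals
\[
\PP[I<\log(r_nM)]+O(1/\sqrt n).
\]
The Berry-Esseen theorem now shows that $\MJ$ and $\MR$ are central. It also provides a fixed $L$ such that multiplying a central $M$ by $e^L$ increases each of $F$ and $G$ by between $1/\sqrt n$ and $C/\sqrt n$.

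Let $N_\bY(u)=\#\{\bx:p_\bY(\bx)>u\}$. Then $G=\EE\int_0^\infty\min\{M,N_\bY(u)\}\,du$ and $F=\EE\int_0^\infty M(1-e^{-N_\bY(u)/M})\,du$. Both are concave in $M$. Comparing their derivatives at $M$ with their chords over $[M,e^LM]$ and $[e^{-L}M,M]$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm-const}}\label{app-const}
A nonlattice source is nonsingular. Let $M$ be central, and write $\log(\sqrt nM)=nH+\sqrt{nV}z+\omega_n$. Put $h(y)=H(X|Y=y)$ and
\[
\lambda_n=\frac1{\sqrt{V_c}}\,\phi\bigg(\frac{\log(\sqrt nM)-\sum_jh(Y_j)}{\sqrt{nV_c}}\bigg).
\]
We first show that, for each $w>0$,
\begin{equation}\label{eq-llt}
\rho_\bY(w)-\lambda_n/w\to0\quad\text{in probability.}
\end{equation}
Let $\varphi_y$ be the characteristic function of $\imath(X|y)-h(y)$ under $p_y$. Since $\mathcal X$ is finite, the third absolute moments of these variables are bounded uniformly in $y$. Their variances, averaged along $\bY$, tend to $V_c$ almost surely. Thus, almost surely, $\prod_j\varphi_{Y_j}(\tau/\sqrt n)\to e^{-V_c\tau^2/2}$ for every $\tau$. Also, for a small fixed $\tau_0$ and large $n$, we have $|\prod_j\varphi_{Y_j}(\tau)|\le e^{-nV_c\tau^2/4}$ on $|\tau|\le\tau_0$.

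For each $\tau\ne0$, the nonlattice condition gives an output $y$ with $|\varphi_y(\tau)|<1$. Finitely many outputs suffice on any compact set not containing zero, so the product decays exponentially there. Fourier inversion now gives
\[
\sqrt n\,\EE[g(\log W)\,|\,\bY]-\lambda_n\int g\to0\quad\text{almost surely}
\]
for each continuous integrable $g$ whose Fourier transform has compact support. The Beurling-Selberg functions \cite{vaaler} are such majorants and minorants of the indicator of an interval, with arbitrarily close integrals. The limit therefore extends to step functions, and then to $g(s)=e^{-s}1\{\log w<s\le L\}$. By \eqref{eq-rhoW}, and since $\rho_\bY(e^L)\le C_0e^{-L}$ on $\cU_n$, letting $L\to\infty$ proves \eqref{eq-llt}.

The variables $\lambda_n$ are bounded. By the central limit theorem they converge in law to $\lambda=\phi(\zeta)/\sqrt{V_c}$, where $\zeta=(z\sqrt V-\sqrt{V-V_c}\,Z)/\sqrt{V_c}$ and $Z$ is standard Gaussian. Gaussian convolution gives $\EE\lambda=\phi(z)/\sqrt V$. Under the law tilted by $\lambda/\EE\lambda$, the variable $\zeta$ is Gaussian with mean $z\sqrt{V_c/V}$ and variance $1-V_c/V$. Hence
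\begin{equation}\label{eq-ent}
-\EE[\lambda\log\lambda]=\frac{\phi(z)}{\sqrt V}\Big(\frac12\log(2\pi eV_c)+\frac{V_c}{2V}(z^2-1)\Big).
\end{equation}
Insert \eqref{eq-llt} into \eqref{eq-GF} and \eqref{eq-G}, with domination supplied by \eqref{eq-rho}. We obtain
\[
\sqrt n\,(G-F)\to\EE\lambda\int_0^\infty\frac{\psi(\rho)}{\rho^2}\,d\rho,\qquad
\sqrt n\,\big(G-\PP[W>1]\big)\to-\EE[\lambda\log\lambda].
\]
Integration by parts gives
\[
\int_0^\infty\frac{\psi(\rho)}{\rho^2}\,d\rho=\int_0^1\frac{1-e^{-\rho}}\rho\,d\rho-\int_1^\infty\frac{e^{-\rho}}\rho\,d\rho=\gamma .
\]
The variable $\imath(X|Y)$ is nonlattice and has a finite third moment. Its Edgeworth expansion \cite[Sec.~XVI.4]{feller} reads
\[
\PP[W>1]=1-\epsilon+\frac{\phi(z)}{\sqrt{nV}}\Big(\omega_n-\frac{\mu_3}{6V}(z^2-1)+o(1)\Big).
\]
Using \eqref{eq-ent} and solving $G=1-\epsilon$ and $F=1-\epsilon$ for $\omega_n$ gives \eqref{eq-MJ} and \eqref{eq-MR}.

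Finally, (A) implies that the source is nonlattice. For the outputs $a,b$ in (A), some ratio $p_a(x)/p_a(x')$ differs from $p_b(x)/p_b(x')$, and their logarithms differ by at most $2\delta$. This excludes every lattice $h\mathbb Z$ with $h>2\delta$, and $\delta$ is arbitrary. Equation \eqref{eq-main} now follows from Theorem~\ref{thm-opt}. \qed

\end{document}
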